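\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\To}{\longrightarrow}
\newcommand{\wh}{\widehat}
\newcommand{\F}{\mathscr F}

\title{Kalton and Peck meet Rudin and Shapiro}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cabello S\'anchez and Salguero-Alarc\'on proved that, on every infinite compact
abelian group $G$, the Fourier transform turns the Kalton-Peck map of an
unbounded, essentially concave Lipschitz function into a nontrivial quasilinear
map from $C(G)$ to $L_1(G)$. This note gives a short proof whose only tools are
the parallelogram law and the orthogonality of characters. No concavity is
needed. The same argument covers the Hardy classes and gives the exact order of
the distance to the linear maps on the finite Cantor groups.
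\end{abstract}

\maketitle

\section{Introduction}

A nonlinear map can be far from every linear map for one pair of norms and close
to one for another pair. The larger the norm of the domain and the smaller the
norm of the range, the harder it is to keep the linear maps away.

Kalton and Peck \cite{kp} constructed quasilinear maps $\Omega$ on Hilbert space
which are \emph{nontrivial}, that is, at infinite distance from all linear maps.
Cabello S\'anchez and Salguero-Alarc\'on \cite{cs} let $\Omega$ act on the Fourier
coefficients of functions on an infinite compact abelian group $G$. Their main
theorem says that, under a concavity hypothesis, the resulting map $\mho$ remains
nontrivial even from $C(G)$ to $L_1(G)$. It therefore generates sequences
$0\To L_q\To Z\To L_p\To 0$ of modules over the convolution algebra $L_1(G)$ that
do not split, for $1\le q\le 2\le p\le\infty$, with $C(G)$ in the place of
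$L_\infty$.

The proof in \cite{cs}, which is the only one we know of, has two stages. An
invariant mean on the dual group first reduces the problem to showing that $\mho$
is unbounded. Then $\mho$ is evaluated at Riesz products built on a dissociate
set, with two cases according to the presence of characters of order $2$. The
coefficients of a Riesz product come in many sizes and $\mho$ weights each size
differently, so one has to separate a main term from a remainder. The main term
is estimated with Pisier's theorem on Sidon sets and Khintchine's inequality, and
the remainder with the help of concavity.

We use instead polynomials whose nonzero coefficients all have the same size.
These are \emph{eigenvectors} of $\mho$, so there is no remainder, and the
Rudin-Shapiro recursion supplies them with small sup norm. One integration over
their translates then disposes of any linear approximation to $\mho$, without a
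preliminary reduction to unboundedness.

The ingredients are classical. Comparing the values of $\Omega$ at vectors of
constant modulus with its values at the unit vectors goes back to \cite{kp}, and
averaging a linear map over a compact group is a standard device; see for instance
\cite{r-proj}. The recursion is due to Golay, Shapiro and Rudin
\cite{golay,shapiro,r-rs}, and its version for general compact abelian groups is
also known; cf.\ \cite[\S 37]{hr}. What this note adds is the observation that
together they prove the theorem.

\section{Preliminaries}

This section only fixes the notation, which follows \cite{cs}. All references to
statements and proofs in that paper are to its arXiv version.

\subsection{Harmonic setup}
Let $G$ be a compact abelian group with normalized Haar measure. Its characters
form an orthonormal system and a group $\Gamma$, which is infinite if $G$ is. We
write $P(G)$ for the linear span of $\Gamma$, whose elements are called
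polynomials, and $L_p^0(G)$ for $P(G)$ with the norm of $L_p(G)$. Thus
$L_\infty^0(G)=C^0(G)$ is a dense subspace of $C(G)$. We put
\[
\langle g,h\rangle=\int_G g(x)\overline{h(x)}\,dx
\qquad(g\in L_1(G),\ h\in P(G)).
\]
The Fourier transform $\F f=\wh f$ is given by
$\wh f(\gamma)=\langle f,\gamma\rangle$. The translates $f_y(x)=f(xy^{-1})$ of a
polynomial have the same sup norm as $f$, and
\begin{equation}\label{eq:translate}
f_y=\sum_{\gamma}\wh f(\gamma)\,\overline{\gamma(y)}\,\gamma\qquad(y\in G).
\end{equation}

\subsection{Quasilinear maps and centralizers}
A homogeneous map $\Phi:X\To Y$ between normed spaces is \emph{quasilinear} if
$\|\Phi(x+x')-\Phi x-\Phi x'\|\le Q(\|x\|+\|x'\|)$ for some constant $Q$. It is
\emph{trivial} if there are a linear map $L:X\To Y$, continuous or not, and a
constant $K$ such that
\[
\|\Phi x-Lx\|\le K\|x\|\qquad(x\in X).
\]
The infimum of these $K$, over all $L$, is denoted by $\delta(\Phi)$.

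A quasilinear map between modules is a \emph{centralizer} if it also satisfies
$\|\Phi(ax)-a\Phi x\|\le C\|a\|\|x\|$. Triviality as a centralizer requires $L$ to
be a morphism of modules. We shall exclude every linear $L$, and so obtain
nontriviality in both senses.

\subsection{The Kalton-Peck maps}
Let $\varphi:[0,\infty)\To\mathbb C$ be a Lipschitz function, with constant
$L_\varphi$, such that $\varphi(0)=0$. Its Kalton-Peck map sends a finitely
supported $c:\Gamma\To\mathbb C$ to
\[
\Omega(c)=c\,\varphi\left(\log\frac{\|c\|_2}{|c|}\right),
\]
understood to be zero wherever $c$ is. Put $\mho=\F^{-1}\Omega\F:P(G)\To P(G)$,
and write $\mho^{pq}$ for $\mho$ regarded as a map $L_p^0(G)\To L_q(G)$. For
$1\le q\le 2\le p\le\infty$ this is a centralizer over $L_1(G)$, with constants
depending only on $L_\varphi$; see \cite{kp,k-comm,cs}. That explains the interest
of $\mho$ but is not used below. All we need is the following consequence of the
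definition: if $h\in P(G)$ has exactly $N$ nonzero coefficients, all of modulus
one, then
\begin{equation}\label{eq:eigen}
\langle h,h\rangle=N\qquad\text{and}\qquad
\mho h=\varphi\big(\log\sqrt N\big)\,h.
\end{equation}
In particular $\mho\gamma=0$ for every character $\gamma$.

\section{Nontriviality}\label{sec:main}

The next statement contains \cite[Theorem 3.4]{cs}, where $\varphi$ is in addition
real and \emph{essentially concave}, that is, nonnegative and concave on some
half-line.

\begin{thm}\label{th:main}
Let $G$ be an infinite compact abelian group and let
$\varphi:[0,\infty)\To\mathbb C$ be an unbounded Lipschitz function with
$\varphi(0)=0$. Then $\mho^{\infty1}:C^0(G)\To L_1(G)$ is nontrivial, and so is
$\mho^{pq}:L_p^0(G)\To L_q(G)$ whenever $1\le q\le2\le p\le\infty$.
\end{thm}

We begin with the test functions.

\begin{lem}[Rudin-Shapiro polynomials]\label{lem:rs}
For every $n\ge0$ there are a set $E\subset\Gamma$ with $2^n$ elements and
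polynomials $f,g$, with coefficients $\pm1$ on $E$ and $0$ off $E$, such that
$|f|^2+|g|^2=2^{n+1}$ everywhere on $G$.
\end{lem}

\begin{proof}
For $n=0$ take $E=\{1\}$ and $f=g=1$. Given $E,f,g$ for some $n$, choose a
character $\eta$ outside the finite set $EE^{-1}$, so that $E$ and $\eta E$ are
disjoint. Then $f+\eta g$ and $f-\eta g$ have coefficients $\pm1$ on
$E\cup\eta E$ and $0$ elsewhere, and
\[
|f+\eta g|^2+|f-\eta g|^2=2\big(|f|^2+|g|^2\big)=2^{n+2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that some $\mho^{pq}$ is trivial. Since $\|\cdot\|_1\le\|\cdot\|_q$ and
$\|\cdot\|_p\le\|\cdot\|_\infty$, there are a linear map $L:P(G)\To L_1(G)$ and a
constant $K$ such that $\|\mho h-Lh\|_1\le K\|h\|_\infty$ for every polynomial
$h$. Hence
\begin{equation}\label{eq:test}
|\langle\mho h,h\rangle-\langle Lh,h\rangle|\le K\|h\|_\infty^2
\qquad(h\in P(G)).
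\end{equation}
Fix $N=2^n$ and take $E$ and $f$ from the lemma, so that $\|f\|_\infty^2\le2N$. By
\eqref{eq:translate}, each $f_y$ has exactly $N$ nonzero coefficients, all of
modulus one. Taking $h=\gamma$ and $h=f_y$ in \eqref{eq:test} and using
\eqref{eq:eigen}, we get
\begin{align}
|\langle L\gamma,\gamma\rangle|&\le K &&(\gamma\in E),\label{eq:char}\\
\big|N\varphi\big(\log\sqrt N\big)-\langle L(f_y),f_y\rangle\big|&\le 2KN
&&(y\in G).\label{eq:flat}
\end{align}
On the other hand, \eqref{eq:translate} and the linearity of $L$ give
\[
\langle L(f_y),f_y\rangle=\sum_{\gamma,\eta\in E}\wh f(\gamma)\wh f(\eta)\,
\langle L\gamma,\eta\rangle\,\overline{\gamma(y)}\eta(y).
\]
This is a polynomial in $y$. By orthogonality its integral over $G$ is
$\sum_{\gamma\in E}\langle L\gamma,\gamma\rangle$, which has modulus at most $KN$
by \eqref{eq:char}. Integrating \eqref{eq:flat} in $y$ and dividing by $N$, we
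conclude that
\begin{equation}\label{eq:3K}
\big|\varphi\big(\log\sqrt N\big)\big|\le 3K.
\end{equation}
Thus $\varphi$ is bounded on the arithmetic progression
$\{n\log\sqrt2:n\ge0\}$. Being Lipschitz, it is bounded on $[0,\infty)$, a
contradiction.
\end{proof}

\section{Miscellaneous remarks}

\subsection{The hypotheses are sharp}
If $\varphi$ is bounded, Parseval's identity gives
$\|\mho h\|_2\le\|\varphi\|_\infty\|h\|_2$, so $\mho^{pq}$ is trivial, with $L=0$,
for $q\le2\le p$. Hence the theorem determines exactly which Kalton-Peck maps
produce a nontrivial $\mho^{pq}$ on an infinite group.

\subsection{The Hardy classes}
On the circle one can take $E=\{1,z,\dots,z^{2^n-1}\}$ and $\eta=z^{2^n}$ in
Lemma~\ref{lem:rs}. The proof of the theorem then evaluates $L$ only at analytic
polynomials. So, for unbounded $\varphi$ and $1\le q\le2\le p\le\infty$, the
restriction of $\mho^{pq}$ to the analytic polynomials is already nontrivial as a
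map into $L_q$, and a fortiori as a map into the Hardy class $H_q$. This is
\cite[Theorem 4.1(c)]{cs}, again without concavity.

\subsection{The finite Cantor groups}
Let $\Delta_n=\{\pm1\}^n$ and $N=2^n$, and let
$\mho_n:L_\infty(\Delta_n)\To L_1(\Delta_n)$ be the map $\mho^{\infty1}$ of this
group. Up to isometries it acts from $\ell_\infty^N$ to $\ell_1^N$. These maps are
the building blocks of the twisted sum of $\ell_1$ and $c_0$ in
\cite[Section 5.2]{cs}.

\begin{cor}
If $\varphi$ is real and nondecreasing, then
\[
\tfrac13\,\varphi\big(\log\sqrt N\big)\le\delta(\mho_n)
\le\varphi\big(\log\sqrt N\big)+L_\varphi/e.
\]
\end{cor}

\begin{proof}
The first $n$ steps of the recursion in Lemma~\ref{lem:rs} can be carried out on
$\Delta_n$, using the coordinate functions in turn as $\eta$. The lower bound is
then \eqref{eq:3K}. For the upper bound take $L=0$. If $\|c\|_2=1$, then on the
support of $c$
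\[
0\le|c|\,\varphi\Big(\log\frac1{|c|}\Big)
\le|c|\,\varphi\big(\log\sqrt N\big)+L_\varphi|c|\log^+\frac1{\sqrt N|c|}.
\]
The last summand is at most $L_\varphi/(e\sqrt N)$, since $s\log^+(1/s)\le1/e$ for
$s>0$. As there are $N$ coordinates,
$\|\Omega c\|_2\le\varphi(\log\sqrt N)+L_\varphi/e$. The bound follows from
homogeneity, Parseval's identity and
$\|\cdot\|_1\le\|\cdot\|_2\le\|\cdot\|_\infty$.
\end{proof}

For $\varphi(t)=t$ the distance $\delta(\mho_n)$ is therefore of order $\log N$,
whereas the Riesz products of \cite{cs} give a lower bound of order $\log\log N$.
The existence of uniformly quasilinear maps $\ell_\infty^N\To\ell_1^N$ with a lower
bound of order $\log N$ is due to Brudnyi and Kalton \cite{bk}, as noted in
\cite[Section 6.2]{cs}. The corollary shows that the explicit maps $\mho_n$ achieve
it.

\end{document}
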